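\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\fR}{\mathfrak R}

\title{The total degree threshold for powers of Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeBiasio, Han, Lo, Molla, Piga and Treglown conjectured the exact minimum total degree, roughly $2(1-\frac1{k+3})n$, that guarantees the $k$th power of a Hamilton cycle in a large $n$-vertex digraph. The conjecture was known for $k\le 2$. We prove it for every $k$. We also show that the degree condition can be lowered to any fixed multiple of $n$ above $2(1-\frac1{k+2})n$, provided that any two large disjoint vertex sets are joined by many double edges. The main new ingredient is a reconfiguration lemma for sets that induce maximum degree at most one in a multigraph.
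\end{abstract}

\maketitle

\section{Introduction}

A graph contains the \emph{$k$th power of a Hamilton cycle} if its vertices can be arranged in a circle so that any two vertices at most $k$ places apart are adjacent. P\'osa (for $k=2$) and Seymour (for all $k$) conjectured that minimum degree $\frac{k}{k+1}n$ guarantees such an arrangement in an $n$-vertex graph. For $k=1$ this is Dirac's theorem. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved the conjecture for large $n$.

\subsection{Powers of Hamilton cycles in digraphs}
Our digraphs have no loops and at most one edge in each direction between two vertices. If both are present, they form a \emph{double edge}. In a digraph, the $k$th power of a Hamilton cycle is a cyclic ordering of all the vertices in which each vertex sends an edge to the next $k$. The \emph{minimum total degree} $\delta(G)$ is the least value of $d^+(v)+d^-(v)$, and the \emph{minimum semi-degree} $\delta^0(G)$ is the least value of $\min\{d^+(v),d^-(v)\}$.

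DeBiasio, Han, Lo, Molla, Piga and Treglown proposed the following analog of the P\'osa--Seymour conjecture, and showed that its bound could not be lowered.

\begin{conjecture}[{\cite[Conjecture 1.3]{DHLMPT}}]\label{conj}
Fix $k\in\mathbb N$, and let $n=(k+3)q+r$ be sufficiently large, where $q$ and $r$ are integers with $0\le r\le k+2$. If an $n$-vertex digraph $G$ satisfies
\[
\delta(G)\ge\begin{cases}
2(n-q)-1&\text{when } r\le k-1,\\
2(n-q)-2&\text{when } r\in\{k,k+1\},\\
2(n-q)-3&\text{when } r=k+2,
\end{cases}
\]
then $G$ contains the $k$th power of a Hamilton cycle.
\end{conjecture}

As observed in~\cite{DHLMPT}, the case $k=1$ follows from a theorem of Ghouila-Houri~\cite{GH}. For $k=2$ it is proved in~\cite{DHLMPT} that $\delta(G)\ge(8/5+o(1))n$ suffices, and Wang, Wei and Yan~\cite{WWY} recently obtained the exact bound. For $k\ge3$ we know of no earlier bound asymptotically better than $2(1-\frac1{2k+2})n$, which comes from applying~\cite{KSS} to the graph of double edges. The obstacle identified in~\cite{DHLMPT} is the lack of a connecting lemma. Indeed, when $k\ge4$, a set of $k$ vertices need not have any common out-neighbor.

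Our main result settles the conjecture in full.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for every $k\in\mathbb N$.
\end{theorem}

\subsection{Lowering the degree condition}
It was also suggested in~\cite{DHLMPT} that a connectivity assumption might allow a substantially smaller degree. Our second theorem is a result of this kind, and it supplies the non-extremal case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stab}
For all $k\ge2$, $0<\tau\le1/2$ and $\eta>0$, the following holds when $n$ is sufficiently large. Let $G$ be an $n$-vertex digraph with
\[
\delta(G)\ge\Big(2-\frac{2-\tau}{k+2}+\eta\Big)n,
\]
in which any two disjoint sets of at least $\tau n$ vertices are joined by at least $\eta n^2$ double edges. Then $G$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:example} reformulates the degree condition and recalls the extremal example. Standard tools are collected in Section~\ref{sec:tools}. Section~\ref{sec:sparse} contains the central argument. In Section~\ref{sec:lemmas} we prove the almost covering, absorbing and connecting lemmas, and in Section~\ref{sec:proofs} we deduce the two theorems. Section~\ref{sec:further} gives consequences for Hamilton paths and for the semi-degree problem.

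\subsection*{Notation}
From now on $k\ge2$ is fixed, and
\[
m:=k+2,\qquad \theta:=\frac2{k+3}.
\]
A \emph{$k$-walk} in a digraph is a sequence $v_1\dots v_\ell$ such that $v_iv_j$ is an edge whenever $0<j-i\le k$. It is a \emph{$k$-path} if its vertices are distinct. Concatenation of sequences is written as juxtaposition. A \emph{$k$-end} is a $k$-path with exactly $k$ vertices. A $k$-path goes \emph{from $\mathbf x$ to $\mathbf y$} if it begins with the $k$-end $\mathbf x$ and finishes with the $k$-end $\mathbf y$. We sometimes identify a sequence with its set of entries. Two vertices joined by a double edge are \emph{double neighbors}.

Multigraphs are loopless, and their edges and degrees are counted with multiplicity. In a multigraph $H$, we write $d_H(v,X)$ for the number of edges between $v$ and $X$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.

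\section{Overview of the proofs}\label{sec:overview}

Like the authors of~\cite{DHLMPT}, we use the connecting--absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We also take our building block from~\cite{DHLMPT}: a set of $k+2$ vertices in which the missing edges form a matching. We call such a set \emph{sparse}. A $k$-walk can wind around it forever, and a theorem of Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT} almost tiles $G$ with such sets. There are three further steps.

\begin{itemize}
\item \textbf{Step 1, exchanging vertices.} We show that any sparse $(k+2)$-set can be turned into any other by exchanging one vertex at a time, staying sparse throughout, unless there are two large sets with no double edge between them. We then show that a $k$-walk can follow these exchanges.
\item \textbf{Step 2, from walks to paths.} We apply Step 1 in random vertex sets of constant size and pass to a blow-up, in the manner of Lang~\cite{Lang} and of Lang and Sanhueza-Matamala~\cite{LSM}. This connects any two $k$-ends that extend into many sparse sets, and leads to Theorem~\ref{thm:stab}.
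\item \textbf{Step 3, the extremal case.} What remains is the case of two sets $A$ and $B$, each of size about $\theta n$, with few double edges between them. The exact degree condition gives short $k$-paths from $A$ to $B$ and back. We split the rest of $G$ into two halves and apply Step 2 to each.
\end{itemize}

The first part of Step 1 is a reconfiguration statement. It resembles a theorem of Buys, Kang and Ozeki~\cite{BKO} on independent transversals, where the obstructions are also complete bipartite graphs, although we do not use their result. For $k=2$, a two-block structure with connections in both directions also appears in the extremal analysis of~\cite{WWY}.

\section{The defect multigraph and the extremal example}\label{sec:example}

As in~\cite{CDKM,CDMT}, it is convenient to forget directions where possible. The \emph{defect multigraph} of a digraph $G$ has vertex set $V(G)$, and joins distinct vertices $u,v$ by one edge for each of $uv$, $vu$ that is missing from $G$. Whenever a digraph $G$ is under discussion, $V$ denotes its vertex set and $H$ its defect multigraph. Thus $\Delta(H)=2(n-1)-\delta(G)$. A set $S$ is \emph{sparse} if $\Delta(H[S])\le1$.

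The three cases of Conjecture~\ref{conj} say that $\Delta(H)$ is at most $2q-1$, $2q$ and $2q+1$, respectively. At these values, the increasing function $(k-1)(\lfloor \Delta/2\rfloor+1)+2\Delta$ equals $(k+3)q-2$, $(k+3)q+k-1$ and $(k+3)q+k+1$. So in every case the hypothesis of the conjecture gives
\begin{equation}\label{eq:exact}
n>(k-1)\big(\lfloor\Delta/2\rfloor+1\big)+2\Delta,\qquad\text{where }\Delta=\Delta(H).
\end{equation}

The extremal example of~\cite[Proposition 3.1]{DHLMPT} explains this inequality. Partition the vertices of a complete digraph into $k-1$ sets $W_i$ of size at most $\lfloor\Delta/2\rfloor+1$ and two non-empty sets $A,B$ of size at most $\Delta$. Delete the edges inside each $W_i$ and the edges from $B$ to $A$. The defect multigraph has maximum degree at most $\Delta$. Any $k$ consecutive vertices of a $k$-path include a vertex of $A\cup B$, so no $k$-path leads from $B$ to $A$.

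\section{The regularity lemma and related results}\label{sec:tools}

We use the following form of the regularity lemma; see~\cite[Section 5]{CDMT}.

\begin{lemma}\label{lem:reg}
For all $\eps>0$ and $N_0\in\mathbb N$ there is $T\in\mathbb N$ such that the following holds for large $n$ and all $d\in[0,1]$. Let $M$ be an $n$-vertex multigraph with multiplicities at most $2$. Then there are a partition $V_0,V_1,\dots,V_N$ of $V(M)$ with $N_0\le N\le T$ and a spanning submultigraph $M'$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $|V_0|\le\eps n$, and $V_1,\dots,V_N$ have equal sizes and are independent in $M'$;
\item $d_{M'}(v)>d_M(v)-(4d+2\eps)n$ for every vertex $v$;
\item for $1\le i<j\le N$ and $c\in\{1,2\}$, the pairs between $V_i$ and $V_j$ of multiplicity exactly $c$ in $M'$ form an $\eps$-regular bipartite graph, of density either $0$ or at least $d$.
\end{enumerate}
\end{lemma}

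The next result is~\cite[Theorem 6.1]{CDMT}, in the form given in~\cite[Theorem 5.1]{DHLMPT}.

\begin{theorem}[Czygrinow, DeBiasio, Molla and Treglown]\label{thm:tiling}
Let $1/n\ll\beta,1/k$. In an $n$-vertex digraph $G$ with $\delta(G)\ge2(1-1/m+\beta)n$, all but at most $\beta n$ vertices can be covered by disjoint sparse $m$-sets.
\end{theorem}

For $\cE\subseteq V^s$, an \emph{$L$-box of $\cE$} is an $s\times L$ array $(v_{i,j})$ of elements of $V$ such that every \emph{transversal} $(v_{1,j_1},\dots,v_{s,j_s})$ lies in $\cE$. The following estimate goes back to Erd\H os~\cite{Erdos}.

\begin{lemma}\label{lem:box}
If $|V|=n$ and $\cE\subseteq V^s$ has size at least $cn^s$, then $\cE$ has at least $c^{L^s}n^{sL}$ $L$-boxes.
\end{lemma}

\begin{proof}
Replace the coordinates one after another by $L$-tuples, requiring all resulting transversals to lie in $\cE$. By Jensen's inequality, each step turns density $x$ into density at least $x^L$.
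\end{proof}

\begin{lemma}[Sampling lemma]\label{lem:sample}
Let $1/n\ll1/s\ll\mu,1/h$ and $|V|=n$. For each $Y\subseteq V$ with $|Y|\le h$, let $\mathcal F_Y$ be a family of at most $h$ functions $V\to[0,2]$. Let $X\subseteq V$ with $|X|\le h$. Then at least half of the $s$-sets $Q$ with $X\subseteq Q\subseteq V$ satisfy
\[
\Big|\frac1s\sum_{v\in Q}f(v)-\frac1n\sum_{v\in V}f(v)\Big|\le\mu
\]
for all $Y\subseteq Q$ with $|Y|\le h$ and all $f\in\mathcal F_Y$.
\end{lemma}

\begin{proof}
List the elements of $X$, followed by $s-|X|$ independent uniformly random vertices. Fix at most $h$ positions and condition on their entries, which form a set $Y$. At least $s-2h$ entries remain independent and uniform. By Hoeffding's inequality, a given $f\in\mathcal F_Y$ violates the estimate, summed over the list, with probability at most $2e^{-\mu^2s/8}$. There are at most $h(s+1)^h$ choices of the positions and of $f$. The list has a repeated entry with probability at most $s^2/n$, and otherwise it gives a uniformly random $s$-set containing $X$. The lemma follows from the union bound.
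\end{proof}

In every application, $\mathcal F_{\{y\}}$ contains the function giving the multiplicity of $yv$ in $H$. This ensures that $\Delta(H[Q])\le(\Delta(H)/n+\mu)s$.

\section{Sparse sets and rings}\label{sec:sparse}

\subsection{The exchange lemma}
In this subsection $H$ is any $n$-vertex multigraph with maximum degree at most $\Delta$, and we assume that
\[
t:=2(n-m)-m\Delta>0.
\]
Write $N(v)$ for the neighborhood of $v$ and $e(X)$ for the number of edges of $H[X]$. For $i\in\{0,1\}$, let $N_i(X)$ be the set of vertices $w\notin X$ with $d_H(w,X)=i$. Counting the edges that leave $X$ gives
\begin{equation}\label{eq:count}
2|N_0(X)|+|N_1(X)|\ge2(n-|X|)-|X|\Delta=t+(m-|X|)(\Delta+2).
\end{equation}
In particular, if $|X|\le m$ then some $w\notin X$ has $d_H(w,X)\le1$.

The first lemma refines the argument for the Tur\'an-type theorem in~\cite{CDMT}.

\begin{lemma}\label{lem:vertex}
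Every vertex $v$ lies in a sparse $(m+1)$-set.
\end{lemma}

\begin{proof}
Write $N_i=N_i(\{v\})$. Choose a sparse set $Y\subseteq N_0$ of maximum size and, subject to that, with fewest edges. Suppose that some $w\in N_0\setminus Y$ has $d_H(w,Y)\le1$. Then either $Y+w$ is sparse, or the neighbor $z$ of $w$ in $Y$ lies on an edge of $H[Y]$, in which case $Y-z+w$ is sparse with fewer edges. Both are impossible, so every vertex of $N_0\setminus Y$ sends at least two edges to $Y$.

Let $K$ be the set of vertices of $N_1$ with no neighbor in $Y$. Then $2(|N_0|-|Y|)+|N_1|-|K|\le|Y|\Delta$, and \eqref{eq:count} gives
\[
\Delta\ge|K|\ge t+(m-1-|Y|)(\Delta+2).
\]
Hence $|Y|\ge m-1$. If $|Y|\ge m$, take a suitable subset of $Y+v$. Otherwise there is a vertex $w\in K$, and we take $Y+v+w$.
\end{proof}

Call two sets \emph{close} if one is obtained from the other by exchanging a single element. The \emph{exchange graph} $\Gamma(H)$ has the sparse $m$-sets as its vertices, with two sets joined if they are close.

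\begin{lemma}[Exchange lemma]\label{lem:exchange}
If $\Gamma(H)$ is disconnected, then there are disjoint sets $C,D\subseteq V(H)$, each of size at least $t$, such that every vertex of $C$ is adjacent to every vertex of $D$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma(H)$ is disconnected and that there are no such $C,D$. Put $\chi(X):=|X|-e(X)$, so that
\[
\chi(X+w)=\chi(X)+1-d_H(w,X)\qquad\text{for }w\notin X.
\]
For $j\in\mathbb Z$, let $\Gamma_j$ be the graph on those $m$-sets $S$ that are sparse or satisfy $\chi(S)\ge j$, again with close sets joined. Then $\Gamma_m=\Gamma(H)$. For small enough $j$, the graph $\Gamma_j$ contains all $m$-sets and so is connected. Hence we can fix $j$ such that $\Gamma_j$ is disconnected and $\Gamma_{j-1}$ is connected.

Give each vertex $S$ of $\Gamma_j$ a color $\phi(S)$ recording its component. We will extend $\phi$ to $\Gamma_{j-1}$ so that the two ends of each edge have the same color. As $\phi$ is not constant, this will be a contradiction.

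Call a set $X$ \emph{rich} if $|X|\le m$ and $\chi(X)\ge j$.

\begin{claim}\label{cl:rich}
The coloring $\phi$ extends to all rich sets so that
\begin{enumerate}[label={\rm(R\arabic*)}]
\item close rich sets have the same color;
\item if $X$ and $X+w$ are both rich, then they have the same color.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We use downward induction on the size, noting that (R1) holds for $m$-sets. Let $X$ be rich with $|X|<m$. By \eqref{eq:count} there is $w\notin X$ with $X+w$ rich. All such sets $X+w$ have the same color by induction, and we give $X$ that color. If $X'$ is rich and close to $X$, then $|X\cup X'|\le m$, so some $w\notin X\cup X'$ has $d_H(w,X\cup X')\le1$. The sets $X+w$ and $X'+w$ are rich and close, so $\phi(X)=\phi(X')$.
\end{proof}

Deleting one end of an edge from a sparse set does not change $\chi$. Thus the set $S-u-v+p$ in the next claim is rich.

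\begin{claim}\label{cl:two}
Let $S$ be a sparse $m$-set with $\chi(S)=j-1$. If $u$ and $v$ lie on different edges of $H[S]$ and $p\in N_0(S-u-v)$, then $\phi(S-u-v+p)=\phi(S)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $C$ be the set of vertices $p$ for which the assertion fails for some $u,v$, and let $D:=N_0(S)\cup N_1(S)$. Suppose that $C\neq\emptyset$. Take any $p\in C$ with corresponding $u,v$, and put $Z:=S-u-v$. Then $\chi(Z)=j-1$. Also $u,v\in N_1(Z)$, so $p\notin S$. We make three observations.

\smallskip
(a) \emph{The vertex $p$ is adjacent to both $u$ and $v$.} If, say, $p\notin N(v)$, then $Z+p+v$ is a rich $m$-set close to $S$. So $\phi(Z+p)=\phi(S)$ by (R2), a contradiction. As $p\in C$ was arbitrary, it follows that $C\cap D=\emptyset$.

\smallskip
(b) \emph{We have $N_0(Z)\subseteq C$.} This is immediate from (R1).

\smallskip
(c) \emph{If $w\in N_1(Z)\setminus S$ lies in neither $N(p)$ nor $N(u)\cap N(v)$, then $w\in C$.} Say $w\notin N(v)$, and let $z$ be the neighbor of $w$ in $Z$. If $z$ is isolated in $H[Z+v]$, then $Z+v+w$ is sparse. It is close both to $S$ and to the rich set $Z+p+w$, so $\phi(S)=\phi(Z+p+w)=\phi(Z+p)$, a contradiction. Hence $u$ and $z$ lie on different edges of $H[S]$, and $w\in N_0(S-u-z)$. The sets
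\[
Z+p,\qquad Z-z+p+w,\qquad Z-z+v+w=S-u-z+w
\]
are rich; for the middle one, note that $\chi(Z-z)\ge j-2$ and that $p$ and $w$ are isolated in it. Consecutive sets in this list are close. So $\phi(S-u-z+w)=\phi(Z+p)\ne\phi(S)$, proving (c).

\smallskip
Let $w\in D$. Then $w\notin C$, so by (b) $w$ has a neighbor in $Z$. It follows that $w\in N_1(Z)$ and that $w$ is adjacent to neither $u$ nor $v$. By (c), $w\in N(p)$. Thus every vertex of $C$ is adjacent to every vertex of $D$. Moreover $N_0(S)=\emptyset$, so \eqref{eq:count} gives $t\le|D|\le\Delta$.

Let $K$ be the set of vertices outside $S$ that send at least three edges to $S$. Then $m\Delta\ge2(n-m)-|D|+|K|$, so $|K|\le\Delta-t$. By (c), $N_1(Z)\subseteq C\cup\{u,v\}\cup N(p)\cup K$. Together with (b) and \eqref{eq:count}, this yields
\[
t+2\Delta+4\le2|N_0(Z)|+|N_1(Z)|\le2|C|+2+\Delta+(\Delta-t).
\]
Hence $|C|\ge t$, and $C,D$ contradict our assumption.
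\end{proof}

We now color $\Gamma_{j-1}$. A vertex $S$ of $\Gamma_{j-1}$ that is not in $\Gamma_j$ is a non-sparse set with $\chi(S)=j-1$. It has a vertex $v$ of degree at least $2$ in $H[S]$, and then $S-v$ is rich. Set $\phi(S):=\phi(S-v)$. By (R1) this does not depend on $v$. We have the following property.
\begin{enumerate}[label={\rm(R3)}]
\item If $S$ is a vertex of $\Gamma_{j-1}$, $v\in S$ and $S-v$ is rich, then $\phi(S)=\phi(S-v)$.
\end{enumerate}
Indeed, if $S$ is rich this is (R2). Otherwise $v$ has degree at least $2$ in $H[S]$, and (R3) is the definition.

Let $S=Y+p$ and $S'=Y+q$ be adjacent in $\Gamma_{j-1}$, and suppose that $\phi(S)\ne\phi(S')$. We may assume that $S$ is not in $\Gamma_j$. By (R3), $Y$ is not rich. Each of $S,S'$ is sparse or has $\chi\ge j-1$, so $d_H(p,Y)\le1$ and $d_H(q,Y)\le1$. If some $v$ had degree at least $2$ in $H[Y]$, then $S-v$ and $S'-v$ would be rich and close, contrary to (R1) and (R3). So $Y$ is sparse.

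Since $S$ is not sparse, $p$ has a unique neighbor $v$ in $Y$, and $v$ lies on an edge of $H[Y]$. Thus $\chi(Y)=j-1$ and $\phi(S)=\phi(Y-v+p)$. If $q$ had no neighbor in $Y-v$, then $Y-v+q$ would be rich, again contrary to (R1) and (R3). So $q$ has a unique neighbor $y$ in $Y$, and $y\ne v$. There are three cases.

\smallskip
\emph{Case 1: $y$ is isolated in $H[Y]$.} Then $S'$ is sparse, $\chi(S')=j-1$, and $v,q$ lie on different edges of $H[S']$. Claim~\ref{cl:two} gives $\phi(S')=\phi(Y-v+p)=\phi(S)$, a contradiction.

\smallskip
\emph{Case 2: $v$ and $y$ lie on different edges of $H[Y]$.} The sets
\[
Y-v+p,\qquad Y-v-y+p,\qquad Y-v-y+q,\qquad Y-y+q
\]
are rich, and they have the same color by (R1) and (R2). This contradicts (R3).

\smallskip
\emph{Case 3: $vy$ is an edge.} Put $Z:=Y-v-y$. Then $|Z|=m-3$, $\chi(Z)=j-2$ and $v,y,p,q\in N_0(Z)$. By (R3),
\begin{equation}\label{eq:differ}
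\phi(Z+y+p)\ne\phi(Z+v+q).
\end{equation}
Let $J$ be the graph on $N_0(Z)$ whose edges are the pairs that are non-adjacent in $H$. Each edge $ab$ of $J$ gives a rich set $Z+a+b$. By (R1), its color depends only on the component of $J$ containing $ab$. Both $yp$ and $vq$ are edges of $J$, so $y$ and $v$ lie in different components. Let $C$ be the vertex set of the component containing $y$, and let $D:=N_0(Z)\setminus C$. In $H$, every vertex of $C$ is adjacent to every vertex of $D$. In particular, $C\subseteq N(v)$ and $D\subseteq N(y)$.

We claim that also $N_1(Z)\subseteq N(v)\cup N(y)$. Suppose that $w\in N_1(Z)$ is adjacent to neither $v$ nor $y$, and let $z$ be its neighbor in $Z$. If $z$ is isolated in $H[Z]$, then $Y+w$ is a sparse $m$-set with $\chi(Y+w)=j-1$. Applying Claim~\ref{cl:two} to it, first with the pair $v,w$ and then with the pair $y,w$, shows that both sides of \eqref{eq:differ} equal $\phi(Y+w)$. If $z$ is not isolated in $H[Z]$, then $Z':=Z-z$ has $\chi(Z')=j-2$. So the sets
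\[
Z'+y+p,\qquad Z'+y+w,\qquad Z'+v+w,\qquad Z'+v+q
\]
are rich, and (R1) and (R2) again contradict \eqref{eq:differ}.

Hence $|N_0(Z)|+|N_1(Z)|\le2\Delta$, and \eqref{eq:count} gives $|C|+|D|=|N_0(Z)|\ge t+\Delta$. As $|C|,|D|\le\Delta$, both sets have size at least $t$. This final contradiction proves the lemma.
\end{proof}

\subsection{From exchanges to walks}
We return to a digraph $G$ and its defect multigraph $H$. A sparse set $S$ splits into \emph{blocks}, the components of $H[S]$. A block is either a \emph{singleton} or a \emph{pair} $ab$, written so that $ab\in E(G)$ and $ba\notin E(G)$. A sequence of vertices of $S$ is a $k$-walk exactly when equal entries are more than $k$ places apart and, for each pair $ab$, no $a$ is among the $k$ entries following a $b$.

\begin{definition}
An ordering of a sparse set of size $m$ or $m+1$ is \emph{proper} if, when it is read cyclically, $b$ immediately follows $a$ for each pair $ab$. A \emph{ring} is a proper ordering of a sparse $m$-set. A set $Q\subseteq V$ is \emph{flexible} if $\Gamma(H[Q])$ is connected and $Q$ contains a sparse $(m+1)$-set.
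\end{definition}

If $R$ is proper, then so is each rotation of $R$. Also $RR$ is a $k$-walk, since $|R|-1>k$.

\begin{lemma}\label{lem:rings}
If $Q$ is flexible and $R,R'$ are rings in $Q$, then some $k$-walk in $G[Q]$ begins with $R$ and finishes with $R'$.
\end{lemma}

\begin{proof}
We work in $G[Q]$. For proper orderings $R_1,R_2$, write $R_1\to R_2$ if some $k$-walk begins with $R_1$ and finishes with $R_2$. This relation is transitive. Call $R_1,R_2$ \emph{equivalent} if $R_1\to R_2$ and $R_2\to R_1$. A proper ordering is equivalent to its rotations, so we may regard it as a cyclic sequence of blocks. We use three moves.

\smallskip
(W1) \emph{Proper orderings with a common segment of $k$ consecutive vertices are equivalent.} A walk can wind around one of them and switch to the other along that segment.

\smallskip
(W2) \emph{Moving a singleton $x$ to another gap between blocks gives an equivalent ordering.} Writing $T$ for the sequence of the remaining blocks, both
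\[
(yxT)(xyT)\qquad\text{and}\qquad(abxT)(axbT)(xabT)
\]
are $k$-walks, where $y$ is a singleton and $ab$ is a pair. Indeed, all the distances in the criterion above are at least $m-1=k+1$. So $x$ can be moved backwards past any block. Repeating this around the cycle takes it from any gap to any other.

\smallskip
(W3) \emph{All proper orderings of a sparse $(m+1)$-set are equivalent.} By (W2) it suffices to interchange two consecutive pairs $ab$ and $cd$. This is done by
\[
(abcdT)(acdbT)(cdabT),
\]
where the relevant distances are at least $(m+1)-2=k+1$.

\smallskip
Now let $S$ and $S'=S-p+q$ be adjacent in $\Gamma(H[Q])$. We claim that each ring on $S$ is equivalent to some ring on $S'$. If $q$ is a singleton of $S'$, replace $p$ by $q$ and use (W1). Otherwise $q$ is paired in $S'$ with a vertex $q'$. In $S$, the vertex $q'$ is paired with $p$ or is a singleton, so by (W2) we may assume that $p$ and $q'$ are consecutive. Replace these two entries by $q$ and $q'$, in the order of their pair. The result is a ring on $S'$. The other $k$ entries are unchanged, so (W1) applies.

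Finally, fix a sparse $(m+1)$-set $S^+$ and $x\in S^+$. As $\Gamma(H[Q])$ is connected, every ring is equivalent to a ring on $S^+-x$. Inserting $x$ into a suitable gap gives a proper ordering of $S^+$, which is equivalent to it by (W1). By (W3), all rings are equivalent.
\end{proof}

\section{Almost covering, absorbing, and connecting lemmas}\label{sec:lemmas}

We will only connect ends of the following kind.

\begin{definition}
Let $G$ be an $n$-vertex digraph. A $k$-end $\mathbf x$ is \emph{$\rho$-out-good} if $\mathbf xR$ is a $k$-walk for at least $\rho n^m$ rings $R$. It is \emph{$\rho$-in-good} if $R\mathbf x$ is a $k$-walk for at least $\rho n^m$ rings $R$. A $k$-path is \emph{$\rho$-good} if it goes from a $\rho$-in-good $k$-end to a $\rho$-out-good $k$-end.
\end{definition}

\subsection{The almost covering lemma}
The next lemma is a version of~\cite[Lemma 5.2]{DHLMPT} in which the paths have good ends.

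\begin{lemma}[Almost covering lemma]\label{lem:cover}
Let $1/n\ll\rho\ll\beta\ll\eta,1/k$, and let $G$ be an $n$-vertex digraph with $\Delta(H)\le(2/m-\eta)n$. Then all but at most $\beta n$ vertices can be covered by at most $1/\rho$ disjoint $\rho$-good $k$-paths.
\end{lemma}

\begin{proof}
Choose $\rho\ll\lambda\ll1/T\ll1/N_0,\eps\ll d\ll\beta$. Apply Lemma~\ref{lem:reg} to the multigraph obtained from $G$ by forgetting directions. Define a digraph $G^*$ on the clusters $V_1,\dots,V_N$ as follows. Join $V_i$ and $V_j$ by a double edge if $M'$ has a pair of multiplicity $2$ between them. Otherwise, if $M'$ has an edge between them, join them by one edge with an arbitrary direction. Then
\[
\delta(G^*)\ge\big(\delta(G)/n-4d-4\eps\big)N\ge2(1-1/m+\beta/4)N.
\]
By Theorem~\ref{thm:tiling}, all but $\beta N/4$ clusters are covered by disjoint sparse $m$-sets of $G^*$.

Consider one of these sets, say $\{V_1,\dots,V_m\}$, and any subsets $X_i\subseteq V_i$ of size at least $\beta|V_1|/2$. By the counting lemma for regular pairs, at least $2m\cdot m!\,\lambda n^m$ transversals of $X_1,\dots,X_m$ are sparse in $H$. After renumbering the sets, there is therefore a family of at least $2m\lambda n^m$ rings in $X_1\times\dots\times X_m$.

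Whenever some choice of all but one coordinate has at least one but fewer than $\lambda n$ completions in the family, delete those completions. In total at most $m\lambda n^m$ rings are deleted. We obtain a non-empty family $\cE$ in which any coordinate of any member can be rechosen in at least $\lambda n$ ways without leaving $\cE$.

Start with a member of $\cE$. In one \emph{round}, replace coordinates $1,\dots,m$ in turn by vertices not used before, always staying in $\cE$. Perform $\lfloor\lambda n/2\rfloor$ rounds, and list all the vertices in order of appearance. Any $m$ consecutive entries form a rotation of a ring, so the list is a $k$-path $P$. It has at least $\lambda n$ vertices, equally many in each $X_i$. If used vertices are allowed, one more round can be performed in at least $(\lambda n)^m$ ways. Each gives a different ring $R$ for which $PR$ is a $k$-walk. The same argument works backwards from the start of $P$, so $P$ is $\rho$-good.

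For each set of the tiling, remove such paths until fewer than $\beta|V_1|/2$ vertices remain in each of its clusters. This produces at most $1/\lambda$ paths in all, and leaves at most $(\eps+\beta/4+\beta/2)n\le\beta n$ vertices uncovered.
\end{proof}

\subsection{The absorbing lemma}
A \emph{$\xi$-absorber} for a vertex $v$ is a $\xi$-good $k$-path $u_1\dots u_{2m}$ such that $u_1\dots u_m\,v\,u_{m+1}\dots u_{2m}$ is also a $k$-path. Unlike the absorbing lemma of~\cite{DHLMPT}, the following one applies well below the threshold of Conjecture~\ref{conj}.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $1/n\ll\xi\ll\eta,1/k$, and let $G$ be an $n$-vertex digraph with $\Delta(H)\le(2/m-\eta)n$. Then every vertex $v$ has at least $\xi n^{2m}$ $\xi$-absorbers.
\end{lemma}

\begin{proof}
Choose $\xi\ll1/s\ll\eta,1/k$. By Lemma~\ref{lem:sample}, at least half of the $s$-sets $Q\ni v$ satisfy $\Delta(H[Q])\le(2/m-\eta/2)s$. By Lemma~\ref{lem:vertex}, each of these contains a sparse $(m+1)$-set through $v$. Double counting shows that $v$ lies in at least
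\[
\frac12\binom{n-1}{m}\Big/\binom{s-1}{m}\ge\frac{n^m}{2s^m}
\]
sparse $(m+1)$-sets. Each has a proper ordering $vR$. Here $R$ is a ring and $RvR$ is a $k$-walk.

Let $\cE$ be the family of these rings. By Lemma~\ref{lem:box}, it has at least $2\xi n^{4m}$ $4$-boxes with distinct entries. Let $R_0,R_1,R_2,R_3$ be the columns of such a box. Any two entries in different rows lie in a common transversal, so $R_0R_1R_2R_3$ and $R_1vR_2$ are $k$-paths. At least $\xi n^{2m}$ pairs $(R_1,R_2)$ occur in at least $\xi n^{2m}$ of these boxes each. For such a pair there are at least $\xi n^m$ choices of $R_0$ and at least $\xi n^m$ choices of $R_3$. So $R_1R_2$ is a $\xi$-absorber for $v$.
\end{proof}

\subsection{The connecting lemma}
Call $G$ \emph{$s$-linked}, where $s\ge 2m$, if for every set $X$ of $2m$ vertices at least half of the $s$-sets containing $X$ are flexible. A \emph{connector} from a $k$-end $\mathbf x$ to a $k$-end $\mathbf y$ is a sequence $J$ of at least $k$ vertices such that $\mathbf xJ\mathbf y$ is a $k$-path.

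\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $1/n\ll\zeta\ll1/\ell\ll\rho,1/s,1/k$, and let $G$ be an $s$-linked $n$-vertex digraph. Let $\mathbf x,\mathbf y$ be disjoint $k$-ends, with $\mathbf x$ $\rho$-out-good and $\mathbf y$ $\rho$-in-good. For every set $U$ of at most $\zeta n$ vertices, there is a connector from $\mathbf x$ to $\mathbf y$ that avoids $U$ and has at most $\ell$ vertices.
\end{lemma}

\begin{proof}
There are at least $\rho^2n^{2m}/2$ pairs of disjoint rings $R,R'$ such that $\mathbf xR$ and $R'\mathbf y$ are $k$-walks. Since $G$ is $s$-linked, at least $\rho^2n^s/5$ sequences of $s$ distinct vertices begin with such an $RR'$ and form a flexible set. Each of them induces a digraph on the index set $[s]$. So there is a family $\cE$ of at least $2^{-s^2}\rho^2n^s/5$ such sequences that all induce the same digraph $D$.

By Lemma~\ref{lem:rings}, $D$ has a $k$-walk $i_1\dots i_L$ that begins with $1,\dots,m$ and finishes with $m+1,\dots,2m$. There are only finitely many digraphs on $[s]$, so we may assume that $L\le\ell$. At most $2sL\zeta n^{sL}$ arrays of size $s\times L$ have a repeated entry or meet $U\cup\mathbf x\cup\mathbf y$. By Lemma~\ref{lem:box}, some $L$-box $(v_{i,j})$ of $\cE$ does neither.

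Put $J:=v_{i_1,1}v_{i_2,2}\dots v_{i_L,L}$. Two entries of $J$ at most $k$ places apart come from different rows. They therefore lie in a common transversal and are joined by the required edge. The first $m$ entries of $J$ also lie in a common transversal, so they form a ring $R$ for which $\mathbf xR$ is a $k$-walk. The same reasoning applies to the last $m$ entries and $\mathbf y$. Thus $J$ is a connector.
\end{proof}

We need two sufficient conditions for being linked, one for each theorem. The proof of the first uses a fingerprint argument in the style of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:linked1}
Let $1/n\ll1/s\ll\tau,\eta,1/k$. Every $n$-vertex digraph $G$ satisfying the hypotheses of Theorem~\ref{thm:stab} is $s$-linked.
\end{lemma}

\begin{proof}
Choose $1/s\ll\mu\ll\eta$. For $Y\subseteq V$, let $D_Y$ be the set of vertices with no double neighbor in $Y$. Let $C_Y$ be the set of vertices with at most $\mu n$ double neighbors in $D_Y$. Fix a $2m$-set $X$. By Lemma~\ref{lem:sample}, at least half of the $s$-sets $Q\supseteq X$ have the following two properties:
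\begin{itemize}
\item $\Delta(H[Q])\le\Delta':=\big(\frac{2-\tau}m-\frac\eta2\big)s$;
\item for every $Y\subseteq Q$ with $|Y|\le1/\mu$, each of $C_Y$, $D_Y$ and $C_Y\cup D_Y$ has the same density in $Q$ as in $V$, up to an error of $\mu$.
\end{itemize}
We show that every such $Q$ is flexible. Note that $2(s-m)-m\Delta'\ge(\tau+\eta)s$. So if $Q$ is not flexible, Lemmas~\ref{lem:vertex} and~\ref{lem:exchange} give disjoint sets $C,D\subseteq Q$ of size at least $(\tau+\eta)s$ with no double edge of $G$ between them.

Start with $Y=\emptyset$, and add a vertex of $C\setminus C_Y$ to $Y$ for as long as there is one. Each step removes more than $\mu n$ vertices from $D_Y$. At the end, therefore, $|Y|\le1/\mu$, $C\subseteq C_Y$ and $D\subseteq D_Y$. It follows that $|C_Y|,|D_Y|\ge\lceil\tau n\rceil$ and $|C_Y\cup D_Y|\ge2\lceil\tau n\rceil$. So $C_Y$ and $D_Y$ have disjoint subsets of size $\lceil\tau n\rceil$. These are joined by at most $\mu n^2<\eta n^2$ double edges, a contradiction.
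\end{proof}

\begin{lemma}\label{lem:linked2}
Let $1/n\ll1/s\ll\gamma\ll\eta,1/k$, and let $G$ be an $n$-vertex digraph with $\Delta(H)\le(2/m-\eta)n$. Suppose that $A,F\subseteq V$ are disjoint, that $|A|\ge\eta n$ and $|F|\le\gamma n$, and that $d_H(v,A)\le\gamma n$ for all $v\notin F$. Then $G$ is $s$-linked, and every $k$-end in $A$ is both $(\eta/2)^m$-in-good and $(\eta/2)^m$-out-good.
\end{lemma}

\begin{proof}
Given a $k$-end $\mathbf x$ in $A$, choose $m$ further vertices of $A$ in turn, each a double neighbor of all vertices of $\mathbf x$ and of all earlier choices. There are at least $\eta n/2$ options at each step. This proves the second assertion.

Fix a $2m$-set $X$. By Lemma~\ref{lem:sample}, at least half of the $s$-sets $Q\supseteq X$ satisfy
\[
\Delta(H[Q])\le(2/m-\eta/2)s,\qquad|A\cap Q|\ge\eta s/2,\qquad|F\cap Q|\le2\gamma s,
\]
and $d_H(v,A\cap Q)\le2\gamma s$ for all $v\in Q\setminus F$. Such a set $Q$ contains a sparse $(m+1)$-set by Lemma~\ref{lem:vertex}. It remains to show that $\Gamma(H[Q])$ is connected.

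In any component, choose $S$ minimizing first $|S\cap F|$ and then $e(H[S])$. Since $2(s-m-2\gamma s)>m\Delta(H[Q])$, some $w\in Q\setminus(S\cup F)$ has $d_H(w,S)\le1$. If $w$ had a neighbor $z$ lying on an edge of $H[S]$, then $S-z+w$ would be a better choice. So $S+w$ is sparse. Hence $S\cap F=\emptyset$, as otherwise we could exchange a vertex of $F$ for $w$.

Now let $S,S'\subseteq Q\setminus F$ be sparse $m$-sets. Greedily choose an $m$-set $I\subseteq(A\cap Q)\setminus(S\cup S')$ that is independent in $H$ and sends no edge of $H$ to $S\cup S'$. Both $S\cup I$ and $S'\cup I$ are sparse, so $S$, $I$ and $S'$ lie in the same component.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}}\label{sec:proofs}

\subsection{Spanning paths and the proof of Theorem~\ref{thm:stab}}

\begin{lemma}\label{lem:span}
Let $1/n\ll\rho,1/s,\eta,1/k$, and let $G$ be an $s$-linked $n$-vertex digraph with $\Delta(H)\le(2/m-\eta)n$. Let $\mathbf x,\mathbf y$ be disjoint $k$-ends, with $\mathbf x$ $\rho$-out-good and $\mathbf y$ $\rho$-in-good. Let $U$ be a set of at most four other vertices. Then there is a $k$-path from $\mathbf x$ to $\mathbf y$ with vertex set $V\setminus U$.
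\end{lemma}

\begin{proof}
Put $V':=V\setminus(\mathbf x\cup\mathbf y\cup U)$, and choose constants
\[
1/n\ll\zeta'\ll1/\ell'\ll\rho'\ll\sigma\ll\zeta\ll1/\ell\ll\xi\ll\rho,1/s,\eta,1/k.
\]

\textbf{Choosing a reservoir.}
Consider disjoint $k$-ends $\mathbf x',\mathbf y'$ that are $\rho'$-out-good and $\rho'$-in-good, respectively. Repeated use of Lemma~\ref{lem:connect} gives at least $\zeta'n/(2\ell')$ disjoint connectors from $\mathbf x'$ to $\mathbf y'$ in $V'$, each with at most $\ell'$ vertices. Form $\fR\subseteq V'$ by keeping each vertex independently with probability $\sigma^2/4$. By Chernoff's bound and the union bound, we can fix $\fR$ so that $|\fR|\le\sigma^2n/2$ and, for all such $\mathbf x',\mathbf y'$, at least $\sqrt n$ of these connectors lie in $\fR$.

\smallskip
\textbf{Constructing the absorbing path.}
By Lemma~\ref{lem:absorb}, each vertex has at least $\xi n^{2m}/2$ $\xi$-absorbers in $V'\setminus\fR$. Select each sequence in $V'\setminus\fR$ that is a $\xi$-absorber for some vertex, independently with probability $\sigma n^{1-2m}$. In expectation, at most $\sigma n$ sequences are selected and at most $4m^2\sigma^2n$ pairs of them intersect. By the inequalities of Markov and Chernoff, some outcome has at most $3\sigma n$ sequences, at most $12m^2\sigma^2n$ intersecting pairs, and at least $\xi\sigma n/4$ absorbers for every vertex. Delete one member of each intersecting pair. The remaining absorbers are disjoint, and every vertex still has at least $\sigma^2n$ of them.

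Starting from $\mathbf x$, join these absorbers one after another by Lemma~\ref{lem:connect}, with parameters $\xi,\ell,\zeta$. Each connector is chosen to avoid $\fR\cup\mathbf x\cup\mathbf y\cup U$, all the absorbers and all earlier connectors. These sets always have at most $\zeta n$ vertices in total. We obtain a $k$-path $P_0$ from $\mathbf x$ to a $\xi$-out-good $k$-end.

\smallskip
\textbf{Covering and absorbing.}
Let $G':=G[V'\setminus(\fR\cup P_0)]$. It has at least $(1-\zeta)n$ vertices, so its defect multigraph has maximum degree at most $(2/m-\eta/2)|G'|$. Lemma~\ref{lem:cover} gives disjoint $k$-paths $P_1,\dots,P_h$, with $h\le1/\rho'$, that are $2\rho'$-good in $G'$ and cover all but $\sigma^2n/2$ of its vertices. They are $\rho'$-good in $G$.

Join $P_0,P_1,\dots,P_h,\mathbf y$ in this order by disjoint connectors in $\fR$. This can be done greedily, since $(h+1)\ell'<\sqrt n$. At most $\sigma^2n$ vertices of $V\setminus U$ remain uncovered. Assign to them distinct absorbers on $P_0$, and insert each vertex into its absorber.
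\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We have $\Delta(H)\le(2/m-\eta)n$, and $G$ is $s$-linked for a suitable constant $s$ by Lemma~\ref{lem:linked1}. Lemma~\ref{lem:absorb} provides a $\xi$-good $k$-path $P$ on $2k+4$ vertices, say from $\mathbf y$ to $\mathbf x$. Let $U$ consist of its four middle vertices. Lemma~\ref{lem:span} gives a $k$-path from $\mathbf x$ to $\mathbf y$ with vertex set $V\setminus U$. Together with $P$, it forms the $k$th power of a Hamilton cycle.
\end{proof}

\subsection{The extremal case}

\begin{definition}
An $n$-vertex digraph $G$ is \emph{$\gamma$-extremal} if $\Delta(H)\le(\theta+\gamma)n$ and $V$ has a partition $A,B,W,F$ such that
\begin{enumerate}[label={\rm(E\arabic*)}]
\item $(\theta-\gamma)n\le|A|,|B|\le(\theta+\gamma)n$ and $|F|\le\gamma n$;
\item $d_H(a,V\setminus B)$, $d_H(b,V\setminus A)$ and $d_H(w,A\cup B)$ are at most $\gamma n$ for all $a\in A$, $b\in B$ and $w\in W$.
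\end{enumerate}
\end{definition}

Since $1-2\theta=(k-1)\theta/2$, such a partition satisfies
\begin{equation}\label{eq:W}
|W|\ge\big((k-1)\theta/2-3\gamma\big)n.
\end{equation}
For small $\gamma$, the number of edges of $G$ between $A$ and $B$ is at least $|A|(2|B|-\Delta(H))\ge\theta^2n^2/2$. So, after interchanging $A$ and $B$ if necessary,
\begin{equation}\label{eq:AB}
\text{$G$ has at least $\theta^2n^2/4$ edges from $A$ to $B$.}
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Let $1/n\ll\eps\ll\gamma\ll1/k$, and let $G$ be an $n$-vertex digraph with $\Delta(H)\le(\theta+\eps)n$. Then $G$ contains the $k$th power of a Hamilton cycle or is $\gamma$-extremal.
\end{lemma}

\begin{proof}
Put $\tau:=\theta-2m\eps$, so that $(2-\tau)/m=\theta+2\eps$. The degree condition of Theorem~\ref{thm:stab} holds with $\eta=\eps/2$. We may therefore assume that there are disjoint sets $A_0,B_0$ of size at least $\tau n$ joined by fewer than $\eps n^2$ double edges.

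Delete from each of these sets the vertices with more than $\sqrt\eps n$ double neighbors in the other. This leaves sets $A,B$ of size at least $(\theta-2\sqrt\eps)n$. Each $a\in A$ has $d_H(a,B)\ge|B|-\sqrt\eps n$. Hence $|B|\le(\theta+2\sqrt\eps)n$ and $d_H(a,V\setminus B)\le4\sqrt\eps n$. The same holds with $A$ and $B$ interchanged.

In particular, at most $4\sqrt\eps n^2$ edges of $H$ leave $A\cup B$. So the set $F$ of vertices $v\notin A\cup B$ with $d_H(v,A\cup B)>\gamma n$ has size at most $\gamma n$. Let $W$ consist of the remaining vertices.
\end{proof}

\begin{lemma}\label{lem:halves}
Let $1/n\ll\gamma\ll1/k$, let $G$ be $\gamma$-extremal, and let $U$ be a set of at most $4k$ vertices. Then $V\setminus U$ has a partition into sets $V_A\supseteq A\setminus U$ and $V_B\supseteq B\setminus U$ with the following property. For each $X\in\{A,B\}$ and all disjoint $k$-ends $\mathbf x,\mathbf y$ in $X\setminus U$, there is a $k$-path from $\mathbf x$ to $\mathbf y$ with vertex set $V_X$.
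\end{lemma}

\begin{proof}
By a random choice, split $W$ into sets $W_A,W_B$ of size at least $|W|/2-\gamma n$, so that every vertex $v$ sends at most $d_H(v,W)/2+\gamma n$ edges of $H$ to each. Let $F_A:=\{v\in F:d_H(v,A)\le d_H(v,B)\}$ and $F_B:=F\setminus F_A$. Put $V_X:=(X\cup W_X\cup F_X)\setminus U$. We treat $V_A$; the argument for $V_B$ is the same.

By (E1) and \eqref{eq:W}, $|V_A|\ge(1/2-4\gamma)n$. Every $v\in V_A$ has $d_H(v,A)\le d_H(v,A\cup B)/2+\gamma n$, by (E2) or by the definition of $F_A$. Therefore
\[
d_H(v,V_A)\le d_H(v)/2+2\gamma n+2|F|\le(\theta/2+5\gamma)n\le(2/m-\eta)|V_A|,
\]
where $\eta:=1/(m(m+1))$, so that $2/m-\eta=\theta+\eta$. Lemma~\ref{lem:linked2} now applies to $G[V_A]$ with the sets $A\setminus U$ and $F_A\setminus U$, and with $3\gamma$ in place of $\gamma$. Lemma~\ref{lem:span} then gives the required path.
\end{proof}

A \emph{$(B,A)$-bridge} is a $k$-path on between $2k$ and $4k$ vertices that goes from a $k$-end in $B$ to a $k$-end in $A$. Part (ii) of the next lemma is the only place where the exact degree condition is needed. The lemma does not use \eqref{eq:AB}, so it also holds with $A$ and $B$ interchanged.

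\begin{lemma}\label{lem:bridge}
Let $1/n\ll\gamma\ll1/k$ and let $G$ be $\gamma$-extremal.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $|U|\le4k$ and some edge of $G$ from $B$ to $A$ avoids $U$, then some $(B,A)$-bridge avoids $U$.
\item If \eqref{eq:exact} holds, then $G$ has a $(B,A)$-bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta:=\sqrt\gamma$, $\Delta:=\Delta(H)$ and $h:=\lfloor\Delta/2\rfloor+1$. In (ii), let $U:=\emptyset$. By (E2), any $\beta n/4$ vertices of $A$, or of $B$, contain a complete digraph on $k$ vertices. This gives the following.
\begin{itemize}
\item[$(*)$] Let $P$ be a $k$-path on $k$ or $k+1$ vertices that avoids $U$. Suppose that its first $k$ vertices have at least $\beta n/2$ common in-neighbors in $B$, and its last $k$ vertices have at least $\beta n/2$ common out-neighbors in $A$. Then $P$ extends to a $(B,A)$-bridge avoiding $U$.
\end{itemize}

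Call a set $X$ \emph{thin} if $H[X]$ is a forest, and in particular has no parallel edges. The edges missing from $G[X]$ then form an acyclic digraph, so $X$ can be ordered with every forward edge present in $G$. If $X$ is thin and $d_H(v,X)\le1$, then $X+v$ is thin. Since $2h>\Delta$, every vertex set can be partitioned greedily into $h$ thin sets, some of which may be empty.

Define
\[
A^*:=\{v:d_H(v,V\setminus B)\le2\beta n\}\supseteq A,\qquad B^*:=\{v:d_H(v,V\setminus A)\le2\beta n\}\supseteq B.
\]
Suppose that $ba\in E(G)$ for some $b\in B^*\setminus U$ and $a\in A^*\setminus U$. By \eqref{eq:W}, the vertices $a$ and $b$ have at least $|W|-5\beta n>(k-2)h$ common double neighbors in $W\setminus U$. These include a thin $(k-1)$-set, so there is a $k$-path $bw_1\dots w_{k-1}a$ with all $w_i\in W\setminus U$. By (E2) and the definitions of $A^*$ and $B^*$, we may apply $(*)$ to it. In particular, (i) holds.

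For (ii), suppose that there is no $(B,A)$-bridge. By the previous paragraph, $G$ has no edge from $B^*$ to $A^*$. Thus a vertex $b\in B$ is adjacent in $H$ to all of $A^*-b$. In particular $b$ is adjacent in $H$ to all of $A$, so $b\notin A^*$. Hence $|A^*|\le\Delta$, and similarly $|B^*|\le\Delta$. By \eqref{eq:exact}, the set $M:=V\setminus(A^*\cup B^*)$ satisfies
\begin{equation}\label{eq:M}
|M|\ge n-2\Delta>(k-1)h.
\end{equation}
Note also that \eqref{eq:exact} gives $\Delta<\theta n$.

We claim that $d_H(x,A\cup B)\le8\gamma n$ for all $x\in M$. For $x\in W$ this follows from (E2), so let $x\in M\setminus W$. As $x\notin A^*$, we have $d_H(x,B)\le\Delta-2\beta n\le|B|-\beta n$. So $x$ has at least $\beta n$ double neighbors in $B$, and likewise in $A$. By (E2) and $(*)$, the set $W+x$ therefore contains no thin $k$-set.

Partition $W$ into $h$ thin sets. Each has at most $k-1$ vertices. By \eqref{eq:W}, the number with exactly $k-1$ vertices is at least
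\[
|W|-(k-2)h\ge(\theta/2-4\gamma)n.
\]
The vertex $x$ sends at least two edges of $H$ to each of these. Hence $d_H(x,W)\ge(\theta-8\gamma)n$, and the claim follows.

By \eqref{eq:M}, $M$ contains a thin $k$-set. By the claim, its vertices have at least $(\theta-\gamma-8k\gamma)n$ common double neighbors in each of $A$ and $B$. Now $(*)$ gives a bridge, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}
The case $k=1$ is known, so let $k\ge2$ and $1/n\ll\eps\ll\gamma\ll1/k$. Let $G$ satisfy the hypothesis of Conjecture~\ref{conj}. Then \eqref{eq:exact} holds, and so $\Delta(H)<\theta n$. By Lemma~\ref{lem:dichotomy}, we may assume that $G$ is $\gamma$-extremal and that \eqref{eq:AB} holds.

Lemma~\ref{lem:bridge}(ii) gives a $(B,A)$-bridge $P$, say from $\mathbf y_B$ to $\mathbf x_A$. By \eqref{eq:AB}, some edge from $A$ to $B$ avoids $P$. So Lemma~\ref{lem:bridge}(i), with $A$ and $B$ interchanged, gives an $(A,B)$-bridge $P'$ disjoint from $P$, say from $\mathbf y_A$ to $\mathbf x_B$.

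Let $U$ be the set of vertices of $P$ and $P'$ outside these four $k$-ends, so that $|U|\le4k$. Lemma~\ref{lem:halves} gives $k$-paths $P_A$ from $\mathbf x_A$ to $\mathbf y_A$ and $P_B$ from $\mathbf x_B$ to $\mathbf y_B$ whose vertex sets partition $V\setminus U$. Glue $P,P_A,P',P_B$ cyclically along their common $k$-ends. Any $k+1$ consecutive vertices lie in one of the four paths, so the result is the $k$th power of a Hamilton cycle. \qed

\section{Further discussion and results}\label{sec:further}

The authors of~\cite{DHLMPT} suspected that powers of Hamilton paths have a lower total degree threshold than powers of Hamilton cycles. Our lemmas confirm this, with a gap that is linear in $n$. They also give a semi-degree bound slightly below the one implied by Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:further}
For each $k\ge2$ there is $\eps>0$ such that the following hold for every sufficiently large $n$ and every $n$-vertex digraph $G$.
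\begin{enumerate}[label={\rm(\roman*)}]
\item If $\delta(G)\ge2(1-\frac1{k+3}-\eps)n$, then $G$ has a spanning $k$-path.
\item If $\delta^0(G)\ge(1-\frac1{k+3}-\eps)n$, then $G$ contains the $k$th power of a Hamilton cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps\ll\gamma\ll1/k$. In both cases $\Delta(H)\le(\theta+2\eps)n$, so by Lemma~\ref{lem:dichotomy} we may assume that $G$ is $\gamma$-extremal.

For (i), \eqref{eq:AB} and Lemma~\ref{lem:bridge}(i) give an $(A,B)$-bridge. Choose one further $k$-end in each of $A$ and $B$, disjoint from the bridge. Lemma~\ref{lem:halves} extends the bridge to a spanning $k$-path between these two ends.

For (ii), every vertex has at least $\theta n/3$ out-neighbors in each of $A$ and $B$. So Lemma~\ref{lem:bridge}(i) gives disjoint bridges in both directions, and we finish as in Section~\ref{sec:final}.
\end{proof}

Treglown's question~\cite{Treglown} of whether $\delta^0(G)\ge(1-\frac1{k+1})n$ already suffices remains open; see also~\cite[Question 1.2]{DHLMPT}. That bound would be best possible, so Proposition~\ref{prop:further} determines the semi-degree threshold up to an additive error of $O(n/k^2)$. Closing the gap will need a different building block. Indeed, a sparse set meets an independent set of $G$ in at most one vertex, so almost spanning tilings by sparse $(k+2)$-sets can fail to exist below semi-degree $(1-\frac1{k+2})n$.

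\end{document}
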